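\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\rmod}{\mathrm{mod}\text{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
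\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Supp}{Supp}

\title{\textbf{Skyscraper sheaves, tilts, and rationality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of three theorems of Brown and Shipman. Two of them compare the t-structures on the two sides of a McKay or tilting equivalence. The third says that a smooth projective surface with a full strong exceptional collection of line bundles is rational. We prove it by expanding the class of a point in the collection, using only Riemann--Roch, Serre duality and Castelnuovo's criterion.
\end{abstract}

\section{Introduction}

For a finite group $G\subset\SL_n(\C)$ with $n=2$ or $3$, the derived McKay correspondence identifies the derived category of $G$-equivariant sheaves on $\C^n$ with that of a crepant resolution of $\C^n/G$ \cite{KV,BKR}. A tilting bundle likewise identifies the derived category of a projective variety with that of a finite dimensional algebra \cite{Bo}. These equivalences do not respect the underlying Abelian categories. Brown and Shipman \cite{BS} showed that in low dimension one tilt on each side repairs this, and they gave rationality criteria for surfaces. We prove their three main theorems, in the detailed forms given in the arXiv version of \cite{BS}, by pairing objects with skyscraper sheaves. The statements use the following notions.

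\begin{definition*}
A \emph{torsion pair} $(\bT,\bF)$ in an Abelian category $\cA$ consists of full subcategories with $\Hom(\bT,\bF)=0$ such that each object has a subobject in $\bT$ with quotient in $\bF$. Its \emph{upper tilt} is
\[ \cB=\{B\in\bD(\cA): \sfH^0(B)\in\bF,\ \sfH^1(B)\in\bT,\ \sfH^i(B)=0\text{ otherwise}\}, \]
and its \emph{lower tilt} is $\cB[1]$. Here $\bD$ denotes the bounded derived category.
\end{definition*}

\begin{definition*}
Let $\cA$ be Noetherian. A \emph{weak central charge} is an additive function $\sfZ=\delta+i\rho$ such that $\rho\geq0$ on all objects and $\delta\geq0$ on those with $\rho=0$. Its tilts are taken at the following torsion class $\bT_\sfZ$. An object lies in $\bT_\sfZ$ if $\delta>0$ on each of its nonzero quotients that has no nonzero subobject with $\rho=0$.
\end{definition*}

Let $\theta$ be a real additive function on the finite length objects of $\cA$. We call a nonzero finite length object $M$ \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta<0$ on its nonzero proper subobjects. Put
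\[ \bT_\theta=\{T\in\cA:\theta(N)>0\text{ for every nonzero finite length quotient $N$ of $T$}\}, \]
and let $\bF_\theta$ consist of the objects receiving no nonzero map from $\bT_\theta$. In the McKay correspondence $\cA=\coh(\C^n)^G$, and the resolution is a moduli space $\cM_\theta$ of $\theta$-stable objects.

\begin{introthm}[Theorem \ref{thm:mckay}]
The McKay equivalence $\bD(\cM_\theta)\to\bD(\C^n)^G$, $n=2,3$, carries a tilt of $\coh(\cM_\theta)$ to the upper tilt of $\coh(\C^n)^G$ at $(\bT_\theta,\bF_\theta)$.
\end{introthm}

The corresponding statement for a tilting bundle also constrains the surface.

\begin{introthm}[Theorem \ref{thm:tilting}]
Let $\cE$ be a tilting bundle on a smooth projective surface $X$, and let $\sfA=\End(\cE)$. Suppose that for some $\theta$ all the $\sfA$-modules $\Hom(\cE,\cO_p)$ are $\theta$-stable. Then $X$ is rational, and the tilting equivalence matches tilts of $\coh(X)$ and $\rmod\sfA$ at weak central charges.
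\end{introthm}

The proofs in \cite{BS} use inductions on hyperplane sections, Serre vanishing, the Krull intersection theorem and, for Theorem A, completion along the exceptional fibre. We replace these steps by one lemma about the inverse equivalence, Lemma \ref{lem:points}. Its method is borrowed from Bridgeland's study of stability conditions for which all points are stable \cite[Lemma 10.1]{Br}. The deductions about central charges and rationality then follow the ideas of \cite{BS}.

For line bundles no stability hypothesis is needed.

\begin{introthm}[Theorem \ref{thm:lines}]
If a smooth projective surface has a full strong exceptional collection of line bundles, then it is rational.
\end{introthm}

The main task is to find two members of the collection whose difference moves in a pencil. Brown and Shipman do so by passing to the endomorphism algebra and invoking a lower bound for its global dimension. They finish with the classification of surfaces and Orlov's blow-up formula. Zhang \cite[Theorem 1.2]{Zh} weakened fullness to maximal length, using toric systems and a classification of admissible sequences. Lin and Zhang \cite{LZ1} recently removed strongness, by means of Kuznetsov's height and a deformation and contraction argument. We do not recover their theorem.

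Our proof rests on a count of ranks. Expand $[\cO_p]$ in the collection. A member that maps to no other member, or receives a map from no other, has coefficient $1$. The coefficients sum to $0$, so some member has maps both in and out, and Riemann--Roch turns these into a pencil. The argument also gives Zhang's theorem. It is independent of the rest of the paper, so the reader may turn directly to Theorem \ref{thm:lines}.

\section{Preliminaries}

We work over an algebraically closed field of characteristic zero. Varieties are irreducible, points are closed and sheaves are coherent. Upper and lower tilts are hearts of bounded t-structures \cite{HRS}. We use the standard converse.

\begin{lem}[{\cite[Lemma 1.1.2]{Po}; see also \cite{Wo}}]\label{lem:hearts}
Let $\cB$ and $\cC$ be hearts of bounded t-structures on a triangulated category. If the objects of $\cC$ have $\cB$-cohomology only in degrees $0$ and $1$, then $(\cC\cap\cB,\ \cC\cap\cB[-1])$ is a torsion pair in $\cC$ with lower tilt $\cB$.
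\end{lem}

Fix a Noetherian Abelian category $\cA$ and a function $\theta$ as in the introduction. The class $\bT_\theta$ is closed under quotients and extensions. Each object has a maximal subobject in $\bT_\theta$, and the quotient by it lies in $\bF_\theta$. Thus $(\bT_\theta,\bF_\theta)$ is a torsion pair; let $\cB$ be its upper tilt. We have
\begin{equation}\label{eq:sign}
\theta(N)\leq0\quad\text{for every $N\in\bF_\theta$ of finite length.}
\end{equation}
Indeed, otherwise a subobject of $N$ minimal among those with $\theta>0$ would be a nonzero object of $\bT_\theta$.

For the rest of this section, $X$ is a smooth quasi-projective variety of dimension $d$ and $\Phi:\bD(X)\to\bD(\cA)$ is an exact equivalence with inverse $\Psi$. Write $\Phi^i=\sfH^i\circ\Phi$. We assume that
\begin{itemize}
\item $\Phi^i(\cF)=0$ for every sheaf $\cF$ and every $i<0$;
\item $M_p=\Phi(\cO_p)$ is a $\theta$-stable object of $\cA$ for every $p\in X$.
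\end{itemize}
Every object of $\bD(X)$ is represented by a bounded complex $V^\bullet$ of vector bundles. The derived dual of $\cO_p$ is $\cO_p[-d]$, so
\begin{equation}\label{eq:fibre}
\Hom(\cO_p,V^\bullet[i])\cong \sfH^{i-d}(V^\bullet|_p).
\end{equation}

\begin{lem}\label{lem:points}\mbox{}
\begin{enumerate}
\item If $T\in\bT_\theta$, then $\Psi(T)$ has cohomology only in negative degrees.
\item An object of $\cA$ outside $\bT_\theta$ has a nonzero finite length quotient $N$ such that $\Psi(N)$ is isomorphic either to some $\cO_p$ or to a bounded complex of vector bundles in degrees $\geq1-d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of a nonzero map $T\to M_p$ would have both $\theta>0$ and $\theta\leq0$. Hence $\Hom(\Psi(T),\cO_p[-i])=\Hom(T,M_p[-i])=0$ for all $p$ and all $i\geq0$. But a complex whose top cohomology is in degree $i$ has a nonzero map to some $\cO_p[-i]$.

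(2) Choose $N$ of least length among the nonzero finite length quotients with $\theta(N)\leq0$. Every nonzero proper subobject $N'$ satisfies $\theta(N')=\theta(N)-\theta(N/N')<0$. The image of a nonzero map $M_p\to N$ has $\theta\geq0$, with equality only if the map is injective. Such a map is therefore an isomorphism, and then $\Psi(N)\cong\cO_p$.

Suppose there is no such map for any $p$, and represent $\Psi(N)$ by $V^\bullet$. By \eqref{eq:fibre}, each fibre of $V^\bullet$ is exact in degrees $\leq-d$. If $V^\bullet$ begins in a degree $j\leq-d$, then $V^j$ is a subbundle of $V^{j+1}$, and we replace these two terms by $V^{j+1}/V^j$ in degree $j+1$. Repeating this gives the required complex (compare \cite[Proposition 5.4]{BM}).
\end{proof}

\begin{lem}\label{lem:ends}
Let $\cF$ be a sheaf on $X$. Then $\Phi^0(\cF)\in\bF_\theta$. If $m\geq1$ and $\Phi^i(\cF)=0$ for $i>m$, then $\Phi^m(\cF)\in\bT_\theta$ in each of the following cases:
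\begin{enumerate}
\item[(a)] $\dim\cF\leq m$;
\item[(b)] $m=d-1$, and $\Supp\Psi(N)\neq X$ for every $N\in\cA$ of finite length.
\end{enumerate}
\end{lem}

\begin{proof}
For $T\in\bT_\theta$, Lemma \ref{lem:points}(1) gives
\[ \Hom(T,\Phi^0(\cF))=\Hom(T,\Phi(\cF))=\Hom(\Psi(T),\cF)=0. \]

Suppose $\Phi^m(\cF)\notin\bT_\theta$, and let $N$ be its quotient from Lemma \ref{lem:points}(2). The composite $\Phi(\cF)[m]\to\Phi^m(\cF)\to N$ gives a nonzero map $\cF[m]\to\Psi(N)$. Since $m\geq1$, the target is not $\cO_p$, so it is a complex $V^\bullet$ of vector bundles in degrees $\geq1-d$. We show that $\Hom(\cF[m],V^\bullet)=0$, which is a contradiction.

In case (a), each group $\Hom(\cF[m],V^j[-j])=\Ext^{-j-m}(\cF,V^j)$ vanishes, because $V^j$ is locally free and $-j-m<d-m\leq\operatorname{codim}\cF$. In case (b), the sheaf $\sfH^{1-d}(V^\bullet)\subset V^{1-d}$ is torsion, hence zero, and $\Hom(\cF[d-1],V^\bullet)=\Hom(\cF,\sfH^{1-d}(V^\bullet))$.
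\end{proof}

For a closed subset $W\subset X$, let $\coh_W(X)$ be the category of sheaves supported on $W$. Let $\rk_W(\cF)$ be the sum of the lengths of such a sheaf at the generic points of $W$. We extend $\theta$ to complexes with finite length cohomology by alternating sums.

\begin{prop}\label{prop:compare}
Suppose that every sheaf $\cF$ on $X$ has $\Phi^2(\cF)\in\bT_\theta$ and $\Phi^i(\cF)=0$ for $i>\min(2,\dim\cF)$.
\begin{enumerate}
\item $\Psi(\cB)$ is the lower tilt of $\coh(X)$ at the torsion pair
\[ \bT'=\{\cF:\Phi(\cF)\in\cB\},\qquad \bF'=\{\cF:\Phi(\cF)\in\cB[-1]\}. \]
\item Let $W\subset X$ be closed, of dimension at most $2$ and without isolated points. Suppose $\Phi(\cF)$ has finite length cohomology for all $\cF\in\coh_W(X)$, and put $\delta=-\theta\circ\Phi$. Then $\sfZ=\delta+i\rk_W$ is a weak central charge on $\coh_W(X)$, and $\bT_\sfZ=\bT'\cap\coh_W(X)$.
\end{enumerate}
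\end{prop}

\begin{proof}
(1) We have $\Phi^0(\cF)\in\bF_\theta$ and $\Phi^2(\cF)\in\bT_\theta$. So $\Phi(\cF)$ is an iterated extension of objects of $\bF_\theta$, $\bT_\theta[-1]$, $\bF_\theta[-1]$ and $\bT_\theta[-2]$. The first two categories lie in $\cB$ and the last two in $\cB[-1]$. Apply Lemma \ref{lem:hearts}.

(2) All sheaves in this part are supported on $W$. If $B\in\cB$ has finite length cohomology, then $-\theta(B)=\theta(\sfH^1(B))-\theta(\sfH^0(B))\geq0$ by \eqref{eq:sign}, and equality forces $\sfH^1(B)=0$. Thus $\delta\geq0$ on $\bT'$ and $\delta\leq0$ on $\bF'$. A sheaf with $\rk_W=0$ has dimension at most $1$, so it lies in $\bT'$ by Lemma \ref{lem:ends}(a) with $m=1$. In particular $\sfZ$ is a weak central charge.

We claim that a sheaf $\cF\in\bT'$ with $\delta(\cF)=0$ has finite length, and hence has $\rk_W(\cF)=0$. Here $N=\Phi(\cF)$ lies in $\bF_\theta$ and $\theta(N)=0$. We induct on the length of $N$. If $\cF\neq0$, take a surjection $\cF\to\cO_p$ with kernel $\cF'$. The induced map $N\to M_p$ is nonzero. Its kernel $N'$ lies in $\bF_\theta$, so its image has $\theta\geq0$ by \eqref{eq:sign}, and the image is all of $M_p$ by stability. Therefore $\Phi(\cF')\cong N'$ and $\theta(N')=0$, and the induction applies to $\cF'$.

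Now if $\cF\in\bT'$, its quotients lie in $\bT'$, and those with $\rk_W>0$ have $\delta>0$ by the claim. So $\cF\in\bT_\sfZ$. If $\cF\notin\bT'$, it has a nonzero quotient in $\bF'$. That quotient has $\delta\leq0$ and no nonzero subsheaf with $\rk_W=0$, so $\cF\notin\bT_\sfZ$.
\end{proof}

\section{The derived McKay correspondence}

Let $G\subset\SL_n(\C)$ be finite and nontrivial, with $n=2$ or $3$, and let $\cA=\coh(\C^n)^G$. Fix an additive function $\theta$ on representations of $G$ with $\theta(\C G)=0$. We apply it to finite length objects of $\cA$ through their global sections. A \emph{$G$-constellation} is such an object whose sections form the regular representation. Let $\cM_\theta$ be the moduli space of $\theta$-stable $G$-constellations, with universal family $\cE_\theta$. The action of invariant polynomials on $\cE_\theta$ defines a map $\tau:\cM_\theta\to\C^n/G$.

We work in the setting of the derived McKay correspondence: $\tau$ is a projective resolution of singularities, and
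\[ \Phi=\mathbf{R}p_{\C^n*}(\cE_\theta\otimes p_{\cM_\theta}^*(-)):\bD(\cM_\theta)\to\bD(\C^n)^G \]
is an equivalence. Both statements hold for every generic $\theta$, and in particular for the $G$-Hilbert scheme \cite{KV,BKR,CI}.

Put $E=\tau^{-1}(0)$ and let $\ell$ denote length. A subscript on $\bD$ restricts the support of the cohomology sheaves.

\begin{thm}\label{thm:mckay}
Let $\cB$ be the upper tilt of $\coh(\C^n)^G$ at $(\bT_\theta,\bF_\theta)$.
\begin{enumerate}
\item $\Phi$ carries a lower tilt of $\coh(\cM_\theta)$ to $\cB$. If $n=2$, it carries $\coh(\cM_\theta)$ itself to $\cB$.
\item $\Phi$ restricts to an equivalence $\bD_E(\cM_\theta)\to\bD_0(\C^n)^G$. This carries the lower tilt of $\coh_E(\cM_\theta)$ at the weak central charge $-\theta\circ\Phi+i\rk_E$ to the upper tilt of $\coh_0(\C^n)^G$ at $\theta+i\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The family $\cE_\theta$ is a sheaf on $\cM_\theta\times_{\C^n/G}\C^n$, flat over $\cM_\theta$, and the fibres of $\tau$ have dimension at most $n-1$. So $\Phi^i(\cF)=0$ unless $0\leq i\leq\min(n-1,\dim\cF)$. Also $M_p$ is the stable constellation parametrized by $p$.

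Let $N\in\cA$ have finite length. Choose $p$ with $\tau(p)$ outside the image of $\Supp N$. Then $M_p$ and $N$ have disjoint supports, so $p\notin\Supp\Psi(N)$ by \eqref{eq:fibre}. Lemma \ref{lem:ends}(b) now gives $\Phi^{n-1}(\cF)\in\bT_\theta$ for all $\cF$, and Proposition \ref{prop:compare}(1) applies. When $n=2$ every sheaf lies in $\bT'$, so the tilt is trivial.

(2) The functor $\Phi$ is linear over the ring of invariants. On either side, a complex is supported over $0\in\C^n/G$ exactly when each invariant vanishing at $0$ acts nilpotently on it. This gives the restricted equivalence.

The fibre $E$ is connected by Zariski's main theorem. It is not a point, since $K_0(\bD_E(\cM_\theta))\cong K_0(\C G)$ has rank greater than one. So Proposition \ref{prop:compare}(2) applies with $W=E$. On the other side, the torsion class of $\theta+i\ell$ is $\bT_\theta\cap\coh_0(\C^n)^G$ by definition. The two tilts in (2) are therefore $\Psi(\cB)\cap\bD_E(\cM_\theta)$ and $\cB\cap\bD_0(\C^n)^G$, which correspond under $\Phi$.
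\end{proof}

\section{Tilting equivalences}

Let $X$ be a smooth projective surface, with canonical bundle $\omega=\cO(K)$. Both of our rationality proofs end with \emph{Castelnuovo's criterion}: if $h^1(\cO_X)=h^0(2K)=0$, then $X$ is rational. It is valid over any algebraically closed field \cite{Za}.

A vector bundle $\cE$ is \emph{tilting} if it generates $\bD(X)$ and $\Ext^i(\cE,\cE)=0$ for $i>0$. With $\sfA=\End(\cE)$, the functor $\Phi=\mathbf{R}\Hom(\cE,-)$ is then an equivalence $\bD(X)\to\bD(\rmod\sfA)$, where $\rmod\sfA$ is the category of finite dimensional right modules \cite{Bo}.

\begin{thm}\label{thm:tilting}
Let $\theta$ be an additive function on $\rmod\sfA$ such that $\Phi(\cO_p)$ is $\theta$-stable for all $p\in X$, and put $\delta=-\theta\circ\Phi$. Then $\delta+i\rk$ is a weak central charge on $\coh(X)$, and $\Phi$ carries its lower tilt to the upper tilt of $\rmod\sfA$ at $\theta+i\ell$. Moreover, $X$ is rational.
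\end{thm}

\begin{proof}
The module $\Phi^i(\cF)=H^i(X,\cE^\vee\otimes\cF)$ vanishes unless $0\leq i\leq\dim\cF$. Lemma \ref{lem:ends}(a) with $m=2$ gives $\Phi^2(\cF)\in\bT_\theta$. The first assertion is now Proposition \ref{prop:compare} with $W=X$.

We have $\Phi(\cE)=\sfA$ and, by Serre duality, $\Phi(\cE\otimes\omega)=\sfA^\vee[-2]$. So $\sfA\in\bF_\theta$ and $\sfA^\vee\in\bT_\theta$, whence $\delta(\cE\otimes\omega)<0\leq\delta(\cE)$. Multiplication by $[\omega]-1$ lowers the filtration of $K_0(X)$ by dimension of support, and $\delta(\cO_p)=0$ for all $p$. Thus $\delta$ vanishes on $([\omega]-1)^2[\cE]$, and
\[ \delta(\cE\otimes\omega^2)-\delta(\cE)=2\bigl(\delta(\cE\otimes\omega)-\delta(\cE)\bigr)<0. \]
A nonzero section of $\omega^2$ would embed $\cE$ in $\cE\otimes\omega^2$ with a cokernel of rank zero, on which $\delta\geq0$. Hence $h^0(2K)=0$. Finally $h^1(\cO_X)=0$, because $\cO_X$ is a direct summand of $\cE^\vee\otimes\cE$.
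\end{proof}

We turn to line bundles. A sequence of line bundles $\cL_1,\dots,\cL_r$ is a \emph{strong exceptional collection} if $\Ext^m(\cL_i,\cL_j)=0$ for all $i,j$ and $m>0$, and $\Hom(\cL_i,\cL_j)=0$ for $i>j$. It is \emph{full} if it generates $\bD(X)$, in which case its classes generate $K_0(X)$. If a tilting bundle is a sum of line bundles, its distinct summands form such a collection once they are ordered by degree with respect to an ample divisor.

\begin{thm}\label{thm:lines}
A smooth projective surface $X$ with a full strong exceptional collection of line bundles $\cL_1,\dots,\cL_r$ is rational.
\end{thm}

\begin{proof}
Write $\cL_i=\cO(D_i)$ and $h_{ij}=\dim\Hom(\cL_i,\cL_j)=\chi(\cL_i,\cL_j)$. Thus $h_{ii}=1$, and $h_{ij}=0$ for $i>j$. The vanishing of $\Ext^{>0}(\cL_1,\cL_1)$ says that $h^1(\cO_X)=h^2(\cO_X)=0$.

\emph{Step 1: two composable maps.} Fix $p\in X$ and write $[\cO_p]=\sum a_i[\cL_i]$. Taking ranks gives $\sum a_i=0$, so $a_j\neq1$ for some $j$. By Serre duality $\chi(\cO_p,\cL_j)=\chi(\cL_j,\cO_p)=1$, that is,
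\[ a_j+\sum_{i<j}a_ih_{ij}\;=\;a_j+\sum_{k>j}a_kh_{jk}\;=\;1. \]
Both sums are nonzero, so there are $i<j<k$ with $h_{ij}\geq1$ and $h_{jk}\geq1$.

\emph{Step 2: a pencil.} For $u<v$, Riemann--Roch gives
\[ h_{uv}=h_{uv}-h_{vu}=\chi(D_v-D_u)-\chi(D_u-D_v)=-K\cdot(D_v-D_u). \]
Hence $D=D_k-D_i$ satisfies $h^0(D)=h_{ik}=h_{ij}+h_{jk}\geq2$.

\emph{Step 3: its moving part.} Let $M$ be the moving part of $|D|$. It is a nonzero effective divisor, so $h^0(-M)=0$. It is nef, since $|M|$ has no fixed component. As $D-M$ is effective, Serre duality gives
\[ h^2(-M)=h^0(K+M)\leq h^0(K+D)=\dim\Ext^2(\cL_k,\cL_i)=0. \]
Therefore
\[ 0\geq\chi(-M)=1+\tfrac12(M^2+K\cdot M), \]
and $M^2\geq0$ forces $K\cdot M<0$. Since $M$ is nef, $h^0(2K)=0$. By Castelnuovo's criterion, $X$ is rational.
\end{proof}

\begin{rmk}
The plan of finding a pencil among the differences $D_k-D_i$ is that of \cite{BS}, and the additivity in Step 2 is due to Hille and Perling \cite[Lemma 3.3]{HP}. Step 3 is a variant of the moving part argument in \cite[Lemmas 3.1 and 3.2]{LZ1}, which builds on work of Elagin. Our contribution is Step 1, which replaces the appeal to global dimension in \cite{BS} and to toric systems in \cite{Zh}. Skyscraper sheaves are also used to test fullness in \cite{LZ2}, there through a bar complex.
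\end{rmk}

\begin{rmk}
The proof of Theorem \ref{thm:lines} works in any characteristic. It uses fullness only to write $[\cO_p]$, up to numerical equivalence, as a rational combination of the $[\cL_i]$. The matrix $(h_{ij})$ is unitriangular, so this is also possible whenever $r$ equals the rank of the numerical Grothendieck group. The same three steps therefore prove \cite[Theorem 1.2]{Zh}: a surface with a strong exceptional collection of line bundles of maximal length is rational.
\end{rmk}

\end{document}
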